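# Arbitrary singularities as localizations of rings with trivial vanishing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Up to adjoining indeterminates, every Cohen–Macaulay quotient of a regular local ring is a localization of a Cohen–Macaulay ring of the same type over which Tor and Ext vanish only for trivial reasons. A version for normal rings yields a three-dimensional factorial AB ring with a localization that fails Auslander's condition. We also answer a question of Nasseh, Sather-Wagstaff, Takahashi and VandeBogert on semidualizing modules over normal domains.

## 1. Introduction

Rings are commutative and noetherian, and modules over them are finitely generated. CM means Cohen–Macaulay. For a CM local ring $(A,\mathfrak m)$ put $\operatorname{codim}A=\operatorname{edim}A-\dim A$; this is the embedding codepth. For a finite set $T$ of indeterminates put $A(T)=A[T]_{\mathfrak mA[T]}$. A ring satisfies $(CI_1)$ if its localizations at primes of height at most 1 are complete intersections.

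A local ring $R$ satisfies *Auslander's condition* (AC) if for each $M$ there is a $b_M$ such that, for all $N$, $\operatorname{Ext}^{\gg0}_R(M,N)=0$ implies $\operatorname{Ext}^{>b_M}_R(M,N)=0$. It satisfies (UAC) if $b_M$ can be chosen independently of $M$. An *AB ring* is a Gorenstein local ring satisfying (UAC).

We say $R$ has *trivial vanishing* (TV) if, for all $M$ and $N$:

- $\operatorname{Tor}^R_{\gg0}(M,N)=0$ implies $\operatorname{pd}M<\infty$ or $\operatorname{pd}N<\infty$;
- $\operatorname{Ext}_R^{\gg0}(M,N)=0$ implies $\operatorname{pd}M<\infty$ or $\operatorname{id}N<\infty$.

This implies (UAC), with bound $\dim R$.

### Previous results

Jorgensen and Şega [JS] found artinian rings failing (AC). Gorenstein factorial rings that are not AB appear in [KLOT].

Nasseh, Sather-Wagstaff, Takahashi and VandeBogert [NSTV, Theorems A and 3.3] constructed CM rings satisfying (UAC) with a localization failing (AC). These rings are one-dimensional, nonreduced and not Gorenstein, and have codimensions 6 and 5.

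Lyle and Nasseh [LN] recently found a Gorenstein example, settling the localization problem for AB rings of Huneke and Jorgensen [HJ]. Their ring has codimension 5. It is again one-dimensional and nonreduced, and it does not satisfy (TV) [LN, Remark 2.5].

### New results

The first theorem replaces individual examples by a universal statement, valid also in mixed characteristic.

**Theorem 1.** *Let $A$ be a CM local ring of dimension $d$ that is a quotient of a regular local ring.*

1. *There is a CM local ring $R$ satisfying (TV) and*
$$\dim R=d+1,\qquad \operatorname{type}R=\operatorname{type}A,\qquad \operatorname{codim}R=\max\{3,\operatorname{codim}A\},\tag{$*$}$$
*with a prime $\mathfrak p$ such that $R_{\mathfrak p}\cong A(T)$ for some $T$.*
2. *Suppose that $d\ge2$ and that $A$ is reduced and satisfies $(CI_1)$. Let $\mathfrak q$ be a parameter ideal of $A$. Then there is a CM normal local domain $R$ satisfying (TV) and $(*)$, with a prime $\mathfrak p$ of height $d$ and a parameter ideal $\mathfrak q'$ of $R_{\mathfrak p}$, such that $R_{\mathfrak p}/\mathfrak q'\cong(A/\mathfrak q)(T)$ for some $T$. If $A$ is Gorenstein, then $R$ is factorial.*

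*If $A$ is essentially of finite type over a field, $R$ can be chosen so as well.*

In particular, for every Gorenstein $A$ as above, some $A(T)$ is a localization of an AB ring.

**Theorem 2.** *Over every field there exist, essentially of finite type,*

- *a Gorenstein factorial local ring of dimension 3 and codimension 5, and*
- *a CM normal local domain of dimension 3 and codimension 4,*

*each satisfying (TV), hence (UAC), and each having a localization that fails (AC). Their completions are normal domains with the same two homological properties.*

These numbers are optimal. The proper localizations of a normal local ring of dimension at most 2 are regular. Codimension does not increase under localization. CM rings of codimension at most 3 and Gorenstein rings of codimension at most 4 satisfy (UAC) ([AINS], [Se]; see [NSTV, Remark 3.4]).

A module $C$ is *semidualizing* if $R\cong\operatorname{Hom}_R(C,C)$ and $\operatorname{Ext}_R^{>0}(C,C)=0$. By [NSTV, Theorem B], the number of such modules can jump from 2 to $2^n$ under localization of a nonreduced ring. Question 4.4 of [NSTV] asks whether nontrivial ones can appear in this way over a CM normal domain. They can.

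**Theorem 3.** *For every field $k$ and every $n\ge1$ there is a three-dimensional CM normal local domain $R$, essentially of finite type over $k$, with exactly two semidualizing modules up to isomorphism, such that some $R_{\mathfrak p}$ has exactly $2^n$.*

Thus the bound $\dim R\ge4$ mentioned in that question should read $\dim R\geq3$.

### Method

We use a generic double link, in the spirit of Kustin–Miller [KM] and Huneke–Ulrich [HU], who studied the singularities and class groups of such rings. The two main points are that this double link satisfies (TV) whatever ideal one starts with (§4), and that a second double link undoes the first at a nonmaximal prime (§5).

## 2. Generic sections

The following lemmas are a form of Hochster's general grade reduction [Ho].

**Lemma 2.1.** *Let $W'$ be a CM algebra over a ring $W$, and let $\mathfrak h=(h_1,\dots,h_l)\subseteq W$. Assume that each $W'_{h_j}$ is a polynomial ring over $W_{h_j}$, and that every prime of $W'$ containing $\mathfrak h$ has height at least $e$.*

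1. *If $e\ge1$ and $W$ is reduced, or a domain, then so is $W'$.*
2. *If $e\ge2$ and $W$ is $(CI_1)$, a normal domain, or factorial, then so is $W'$.*

*Proof.* The open set $\Omega=\operatorname{Spec}W'\setminus V(\mathfrak hW')$ is Zariski locally an affine space over $\operatorname{Spec}W\setminus V(\mathfrak h)$. It contains all primes of height less than $e$. Serre's criteria give everything except factoriality.

If $W$ is factorial and $e\ge2$, then $\operatorname{Cl}(W')=\operatorname{Cl}(\Omega)$. The generic fibre of $\Omega$ has trivial class group. So $\operatorname{Cl}(\Omega)$ is generated by the prime divisors that do not dominate the base. These are pullbacks of prime divisors of the base, and hence are principal. ∎

**Lemma 2.2.** *Let $(W,\mathfrak m)$ be CM local, let $x_1,\dots,x_\nu\in\mathfrak m$, and let $\mathfrak h=(h_1,\dots,h_l)\subseteq\mathfrak m$ have height at least $\nu+e$, where $e\ge0$. For indeterminates $U=(U_{ij})$ put*
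$$x_i^*=x_i+\sum_jU_{ij}h_j.$$
*Then $x^*$ is a regular sequence in $W[U]$, and $W'=W[U]/(x^*)$ satisfies the hypotheses of Lemma 2.1. The conclusions of that lemma pass to the localization $W(U)/(x^*)$.*

*Proof.* After inverting $h_j$, the $x_i^*$ can replace the variables $U_{ij}$. So a prime containing $x_1^*,\dots,x_i^*$ but not $\mathfrak h$ has height at least $i$. A prime containing $\mathfrak h$ has height at least $\nu+e$. Since $W[U]$ is CM, the assertions follow. ∎

## 3. A generic double link

Let $(S,\mathfrak n,k)$ be a regular local ring. Let $I=(g_1,\dots,g_l)\subseteq\mathfrak n$ have height $c=m+1\ge3$, with $S/I$ CM. Suppose that the canonical module $\omega$ of $S/I$ is generated by $r$ elements.

Let $X$ be an $m\times l$ matrix of indeterminates of degree 1, with $S$ in degree 0. Put
$$a_i=\sum_jX_{ij}g_j,\qquad K=S[X]/(a_1,\dots,a_m).$$
By Lemmas 2.1 and 2.2, the sequence $a$ is regular and $K$ is a domain. The ring $K/IK=(S/I)[X]$ is CM of codimension one in $K$, so $IK$ is a maximal CM $K$-module.

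Regard $J=\operatorname{Hom}_K(IK,K)$ as a graded fractional ideal containing $K$. Each $a_i$ has degree 1, so change of rings gives
$$J/K\cong\operatorname{Ext}^1_K(K/IK,K)\cong\omega[X](-m).\tag{3.1}$$
Choose $\theta_1,\dots,\theta_r\in J_m$ lifting generators of $\omega$. Adjoin indeterminates $v_0,\dots,v_{r-1}$, with $v_0$ of degree $m$ and the others of degree 0. Set
$$P=S[X,v],\qquad C=P/(a),\qquad \varphi=v_0+v_1\theta_1+\dots+v_{r-1}\theta_{r-1}+\theta_r,$$
and
$$B=C/\varphi IC=P/L,\qquad \mathfrak M=(\mathfrak n,X,v),\qquad \mathcal B=B_{\mathfrak M}.$$

The ideal $\varphi IC\cong IC(-m)$ is a nonzero proper ideal of the domain $C$, and it is a maximal CM module. Hence $B$ is CM and $L$ has pure height $c$. Since $m\ge2$, we have $L\subseteq\mathfrak M^2$, so $\operatorname{codim}\mathcal B=c$.

The module $\operatorname{Hom}_C(\varphi IC,C)=\varphi^{-1}JC$ is generated by $1$ and
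$$\psi_1=\theta_1/\varphi,\quad\dots,\quad\psi_{r-1}=\theta_{r-1}/\varphi,\quad\psi_r=1/\varphi.\tag{3.2}$$
Its quotient by $C$ is the canonical module of $B$. Therefore $\operatorname{type}\mathcal B\le r$.

**Proposition 3.1.** *If $S/I$ is reduced and $(CI_1)$, then $B$ is a normal domain. If moreover $r=1$, then $B$ is factorial.*

*Proof.* After inverting $g_j$, the equations $a=0$ eliminate a column of $X$, and $\varphi=0$ eliminates $v_0$. So $B_{g_j}$ is a polynomial ring over $S_{g_j}$.

Let $\mathfrak Q\supseteq L+IP$ be a prime of $P$ of height at most $c+1$. By Lemma 2.1 and Serre's criterion, it suffices to show that $r>1$ and that $B_{\mathfrak Q}$ is a discrete valuation ring.

Put $\mathfrak r=\mathfrak Q\cap S$ and localize $S$ at $\mathfrak r$. Since $\operatorname{ht}\mathfrak r\le c+1$, the ideal $I$ is now generated by a regular sequence $f_1,\dots,f_c$. After a linear change of the variables $X$, we have $a=\widetilde Xf$ with $\widetilde X$ a generic $m\times(m+1)$ matrix.

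Let $\Delta_1,\dots,\Delta_c$ be its signed maximal minors. Cramer's rule gives $\Delta_if_j=\Delta_jf_i$ in $K$. So $\theta=\Delta_j/f_j$ is independent of $j$ and lies in $J_m$.

The class of $\theta$ generates $(J/K)_m\cong S/I$. Otherwise $\theta\in K+\mathfrak rJ$, so $\Delta_j=\theta f_j\in\mathfrak rK$. This is impossible, because $K/\mathfrak rK=\kappa(\mathfrak r)[X]$.

Thus $\theta_i\equiv s_i\theta\pmod K$, where $s_1,\dots,s_r$ generate the unit ideal of $S$. Put $s=\sum_{i<r}s_iv_i+s_r$. Then $\varphi=u+s\theta$ for some $u\in P$, and
$$L=(a)+(uf_j+s\Delta_j:1\le j\le c).$$
The ideal $IP+(\Delta_1,\dots,\Delta_c)$ has height $c+2$, so some $\Delta_j\notin\mathfrak Q$. Hence $s\in\mathfrak Q$. In particular $s$ is not a unit, so $r>1$.

As $s\notin\mathfrak rP$, we get $\operatorname{ht}\mathfrak r=c$ and $\operatorname{ht}\mathfrak Q=c+1$. Reducedness gives $\mathfrak r=(f)$. Modulo $\mathfrak r$, the element $s$ is a nonconstant linear polynomial, so $\mathfrak Q=(f,s)$. In $B_{\mathfrak Q}$ we have $f_i=\Delta_if_j/\Delta_j$ and $s=-uf_j/\Delta_j$. So this one-dimensional local ring has principal maximal ideal. ∎

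## 4. The double link has trivial vanishing

Write $\mathrm P^R_M(z)=\sum_i\dim_k\operatorname{Tor}_i^R(M,k)z^i$.

We recall the Eisenbud operators ([Ei], [Av, §9.1]). Given a complex of free $C$-modules, lift its differential to $P$ and write $\tilde\partial^2=\sum a_i\tilde\chi_i$. The $\tilde\chi_i$ induce chain maps $\chi_i$ of homological degree $-2$. These give an action of $k[\chi_1,\dots,\chi_m]$ on $\operatorname{Tor}^C(M,k)$, independent of all choices. By Gulliksen's theorem [Gu], for a $C_{\mathfrak M}$-module $M$ the graded dual of $\operatorname{Tor}^C(M,k)$ is finitely generated over $k[\chi]$.

We call the grading of §3 the *weight*. On weight-graded complexes, each $\chi_i$ lowers weight by 1.

**Proposition 4.1.** *Put $\delta(z)=(1+z)(1-z^2)^m-z\,\mathrm P^S_{S/I}(z)$. Then $\delta\,\mathrm P^{\mathcal B}_M\in\mathbb Z[z]$ for every $\mathcal B$-module $M$.*

Steps 1 and 2 below amount to a Golod property of $C\to B$. Step 3 adapts Levin's argument for Golod homomorphisms (see [AKM]).

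*Proof.* **Step 1: the resolution of $B$ over $C$.** Extend the minimal $S$-resolution of $S/I$ to $P$, and apply the Eisenbud–Shamash construction [Ei, §7]. This gives a $C$-free resolution $F$ of $C/IC$. The higher homotopies can be chosen over $S[X]$ and homogeneous of positive weight, so their entries lie in $(X)$. Hence $\partial F\subseteq\mathfrak MF$, and
$$F\otimes_Ck=\operatorname{Tor}^S(S/I,k)\otimes_k\Gamma.$$
Here the first factor has weight 0, and $\Gamma$ is the graded dual of $k[\chi]$. Its component $\Gamma_j$ has homological degree $2j$ and weight $j$, and the $\chi_i$ act by contraction.

Replacing $\partial_1$ by $\varphi\partial_1$ turns $F$ into a resolution of $B$. This raises the weights of $F_{\ge1}$ by $m$, and leaves the operators $F_i\to F_{i-2}$ unchanged for $i\ge3$. Therefore $H=\operatorname{Tor}^C_{\ge1}(B,k)$ has Hilbert series, in the homological grading,
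$$h(z)=\frac{\mathrm P^S_{S/I}(z)}{(1-z^2)^m}-1.\tag{4.1}$$
Since the $\chi_i$ have no common kernel on $\Gamma_j$ for $j\ge2$, we also obtain:

(†) No nonzero homogeneous element of $H$ of weight at least $m+2$ is killed by all the $\chi_i$.

**Step 2: the multiplicative structure.** Choose a DG algebra resolution $C[Y]\to B$ by adjoining weight-homogeneous exterior and polynomial variables to kill homology [Av, §2.1]. The ideal $\varphi IC$ is generated in weight $m$. By induction, all variables can be taken of weight at least $m$.

In $k[Y]=k\otimes_CC[Y]$, the ideal $\mathfrak y=(Y)$ is the part of positive weight. So it is a DG ideal, and its homology is $H$.

*Claim: the map $H\to\mathrm H(\mathfrak y/\mathfrak y^2)$ is injective.*

Lift the differential of $C[Y]$ to a weight-preserving $P$-linear derivation $\tilde\partial$ of $P[Y]$. Its square is a derivation with image in $(a)P[Y]$. For $y\in Y$ write $\tilde\partial^2y=\sum a_i\tilde\chi_i(y)$ homogeneously, and extend each $\tilde\chi_i$ to a $P$-linear derivation. Then $\tilde\partial^2=\sum a_i\tilde\chi_i$. So the Eisenbud operators act on $k[Y]$ by derivations.

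Each $\chi_i(y)$ has weight at least $m-1>0$. Hence $\chi_i$ preserves $\mathfrak y$, and therefore also $\mathfrak y^2$.

The kernel in the claim is the image of $\mathrm H(\mathfrak y^2)\to H$. It is thus stable under the $\chi_i$, and it lies in weights at least $2m\ge m+2$. A nonzero homogeneous element of least weight in it would contradict (†). This proves the claim.

Now $\mathfrak y/\mathfrak y^2$ is a complex of vector spaces on which $\mathfrak y$ acts as zero. By the claim, it admits a chain map to $H$ such that the composite
$$\mathfrak y\to\mathfrak y/\mathfrak y^2\to H\tag{4.2}$$
is a quasi-isomorphism. This composite is a map of DG $k[Y]$-modules, where $\mathfrak yH=0$.

**Step 3: arbitrary modules.** Localize at $\mathfrak M$. Let $G$ be a semifree resolution of $M$ over $C[Y]$, and put $\bar G=k\otimes_CG$. Then $G$ is a $C$-free resolution of $M$, and $\mathcal B\otimes_{C[Y]}G$ is a $\mathcal B$-free one. So
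$$\mathrm H(\bar G)=\operatorname{Tor}^C(M,k),\qquad \mathrm H(\bar G/\mathfrak y\bar G)=\operatorname{Tor}^{\mathcal B}(M,k).$$
Since $\bar G$ is semifree over $k[Y]$, (4.2) gives
$$\mathrm H(\mathfrak y\bar G)\cong H\otimes_k\operatorname{Tor}^{\mathcal B}(M,k).$$

Let $Z$ be the image of $\mathrm H(\mathfrak y\bar G)\to\mathrm H(\bar G)$, and let $\zeta(z)$ be its Hilbert series. The long exact homology sequence yields
$$\mathrm P^{\mathcal B}_M=(\mathrm P^C_M-\zeta)+z\,(h\,\mathrm P^{\mathcal B}_M-\zeta),$$
that is,
$$(1-zh)\,\mathrm P^{\mathcal B}_M=\mathrm P^C_M-(1+z)\zeta.\tag{4.3}$$

As in Step 2, lift the differential of $G$ on a basis and extend it by the Leibniz rule. Then define the operators on that basis and extend them by $\chi_i(fb)=\chi_i(f)b+f\chi_i(b)$. These are Eisenbud operators for $G$, and they preserve $\mathfrak y\bar G$. So $Z$ is a $k[\chi]$-submodule of $\operatorname{Tor}^C(M,k)$.

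By Gulliksen's theorem, the graded duals of both modules are finitely generated over $k[\chi]$. Hence $(1-z^2)^m\mathrm P^C_M$ and $(1-z^2)^m\zeta$ are polynomials. By (4.1) we have $\delta=(1-z^2)^m(1-zh)$, so (4.3) finishes the proof. ∎

The pole-counting argument in the next proof is as in [Se] and [LM].

**Corollary 4.2.** *Let $R$ be the quotient of $\mathcal B(U)$ by a regular sequence that is part of a minimal generating set of the maximal ideal. Then $R$ and $\widehat R$ satisfy (TV).*

*Proof.* The series $h$ is nonzero, has nonnegative coefficients, and converges on $(0,1)$. So $1-zh$ has negative derivative there. Also $\delta(1)=-\mathrm P^S_{S/I}(1)\ne0$. Thus $\delta$ has at most one root in $(0,1]$, counted with multiplicity.

The ring $\mathcal B(U)$ is the double link constructed from $S(U)$ and $IS(U)$, so Proposition 4.1 applies to it. If the regular sequence has length $\nu$, then $\mathrm P^{\mathcal B(U)}_M=(1+z)^\nu\mathrm P^R_M$ for all $R$-modules $M$ [Av, Proposition 3.3.5]. Truncating minimal resolutions, we obtain:

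(‡) For every complex $M$ with finitely generated total homology, $(1+z)^j\delta\,\mathrm P_M^R$ is a Laurent polynomial for some $j$.

This also holds over $\widehat R$. Indeed, tensor such an $\widehat R$-complex with the Koszul complex on generators of the maximal ideal. Its Poincaré series is multiplied by a power of $1+z$. The result has homology of finite length, so (‡) applies to it as an $R$-complex.

Now work over either ring. Suppose that $M$, $N$ and $M\otimes^{\mathbf L}N$ have finitely generated total homology, and that $M$ and $N$ have infinite projective dimension. By Pringsheim's theorem, each of $\mathrm P_M$ and $\mathrm P_N$ has a pole at its radius of convergence, which lies in $(0,1]$. By (‡), both poles are at the unique root of $\delta$ in that interval. Then $\mathrm P_{M\otimes^{\mathbf L}N}=\mathrm P_M\mathrm P_N$ has a multiple pole there, contradicting (‡). This proves the Tor condition, even for complexes.

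For Ext we argue as in [JS, §1]. Let $(-)^\dagger$ be duality with respect to a dualizing complex. If $\operatorname{Ext}^{\gg0}(M,N)=0$, then $M\otimes^{\mathbf L}N^\dagger\simeq\mathbf R\mathrm{Hom}(M,N)^\dagger$ has bounded homology. So $M$ or $N^\dagger$ has finite projective dimension. The latter means that $\operatorname{id}N<\infty$. ∎

## 5. Proof of Theorem 1

Put $r=\operatorname{type}A$ and $c=\max\{3,\operatorname{codim}A\}$. Write $A=S/I$ with $S$ regular local and $\operatorname{ht}I=c$. To do so, take a minimal presentation and, if necessary, add variables to both $S$ and $I$. If $A$ is essentially of finite type over a field, take $S$ to be so too.

**Linking twice.** Apply §3 to $(S,I)$, and put
$$S_1=P_{\mathfrak M},\qquad I_1=LS_1,\qquad C_1=S_1/(a).$$
Apply §3 again to $(S_1,I_1)$, with the same $r$ and with a generating set $g'$ of $I_1$ that begins with $a_1,\dots,a_m$. Denote the new objects by $X',K',J',v',L'$. We choose the elements $\theta_i'$ as follows.

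Let $E=(\mathrm{Id}_m\mid0)$. The substitution $X'\mapsto E$ defines a surjection $K'\to C_1$, whose kernel is generated by the entries of $X'-E$. At the maximal ideal $(\mathfrak M,X'-E)$, these entries form a regular sequence on $K'$, by a dimension count. They also form a regular sequence on $K'/I_1K'=(S_1/I_1)[X']$. Hence $I_1K'\otimes_{K'}C_1=I_1C_1$.

Since $I_1K'$ is maximal CM over the Gorenstein ring $K'$, we have $\operatorname{Ext}^{>0}_{K'}(I_1K',K')=0$. So dualizing commutes with this specialization:
$$J'\otimes_{K'}C_1=\operatorname{Hom}_{C_1}(I_1C_1,C_1).$$

By (3.1), the map $(J'/K')_m\to(J'/K')\otimes_{K'}C_1$ is bijective. So there are $\theta_i'\in J'_m$ that specialize, modulo $C_1$, to the elements $\psi_i$ of (3.2). They lift generators of the canonical module of $S_1/I_1$. Put $t=X'_{11}$. Adding elements of $S_1t^m$, we arrange that $\theta'_i$ specializes exactly to $\psi_i$.

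Let $\mathcal R$ be the local ring produced by this second application of §3.

**Recovering $A$.** Let $x_1,\dots,x_\nu$ list the variables $X,v,v'$ together with all entries of $X'-tE$ other than the $(1,1)$ entry. Then
$$\mathcal R=S[t,x]_{(\mathfrak n,t,x)}/L',\qquad L'\subseteq(\mathfrak n,t,x)^2,\qquad \dim\mathcal R=d+\nu+1.$$

Set $v'=0$ and $X'=tE$. By homogeneity, $L'$ becomes the ideal generated by the elements $ta_i$ and $t^mb_j$, where $b_j\in S_1$ lifts $\psi_rg_j'$. Now
$$\psi_rI_1C_1=\varphi^{-1}\varphi IC_1=IC_1,$$
so the $a_i$ and $b_j$ generate $IS_1$.

Next set $X=0$ and $v=0$. We find that $\mathfrak P=(\mathfrak n,x)\mathcal R$ satisfies
$$\mathcal R/\mathfrak P=k[t]_{(t)},\qquad \mathcal R_{\mathfrak P}/(x)\cong A(t).\tag{5.1}$$
Thus $\mathfrak P$ is a prime of height $d+\nu$, and $x$ is a regular sequence on $\mathcal R_{\mathfrak P}$. It follows that
$$r=\operatorname{type}\mathcal R_{\mathfrak P}\le\operatorname{type}\mathcal R\le r.$$

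**Cutting down.** In case (1), put $\mathfrak q=0$. In both cases, let $\mathfrak a$ be the kernel of the map $\mathcal R\to(A/\mathfrak q)(t)$ given by (5.1), and put $\mathfrak h=\mathfrak P\mathfrak a$.

The ideal $\mathfrak a$ is contracted from $\mathcal R_{\mathfrak P}$, so its minimal primes lie in $\mathfrak P$. Hence $\mathfrak h$ has height $\nu$ in case (1), and height $\nu+d\ge\nu+2$ in case (2). Form $x^*$ as in Lemma 2.2, and define
$$R=\mathcal R(U)/(x^*),\qquad \mathfrak p=\mathfrak PR.$$

The sequence $x^*$ is regular. It is congruent to $x$ modulo the square of the maximal ideal, so it is part of a minimal generating set. Hence $R$ is CM and satisfies $(*)$. By Corollary 4.2 it satisfies (TV).

The ring $R/\mathfrak p$ is a discrete valuation ring, so $\mathfrak p$ is a prime of height $d$. We have $R_{\mathfrak p}=\mathcal R_{\mathfrak P}(U)/(x^*)$.

Let $y\subset S$ lift a minimal generating set of $\mathfrak q$; it is empty in case (1). In $\mathcal R_{\mathfrak P}(U)$, the extension of $\mathfrak a$ is $(x,y)$, and $x_i^*-x_i\in\mathfrak P\mathfrak a$. Nakayama's lemma gives $(x^*,y)=(x,y)$. Therefore
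$$R_{\mathfrak p}/(y)\cong(A/\mathfrak q)(t,U).$$

Finally, in case (2), Proposition 3.1 shows that $S_1/I_1$ is normal, hence reduced and $(CI_1)$. Applied again, it shows that $\mathcal R$ is a normal domain, and factorial if $r=1$. Lemmas 2.1 and 2.2 pass these properties to $R$. ∎

## 6. Proof of Theorem 2

Replace the ground field $k$ by $k(\alpha)$, with $\alpha$ an indeterminate. Let $A_\alpha$ be the quotient of $k[X_1,\dots,X_5]$ by
$$\begin{gathered}(\alpha X_1+X_2)X_3,\quad (X_1+X_2)X_4,\quad X_3^2+(\alpha X_1-X_2)X_5,\quad X_4^2+(X_1-X_2)X_5,\\ X_1^2,\quad X_2^2,\quad X_3X_4,\quad X_3X_5,\quad X_4X_5,\quad X_5^2,\end{gathered}$$
and let $B_\alpha=A_\alpha/(X_5)$. These rings are due to Gasharov and Peeva. By [JS, §2 and Corollary 3.3], $A_\alpha$ is Gorenstein of length 12, $B_\alpha$ has length 8, and both fail (AC).

To apply Theorem 1(2), we first deform them.

**Lemma 6.1.** *The rings*
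$$W_1=\frac{k[a,a',b,b',x,y,z,w]}{(aa',\ bb',\ ax,\ by,\ a'z+x^2,\ b'w+y^2,\ xy,\ xw,\ yz,\ zw)},$$
$$W_2=\frac{k[a,a',b,b',x,x',y,y']}{(aa',\ bb',\ xx',\ yy',\ ax,\ xy,\ by)}$$
*are reduced, CM and $(CI_1)$, of dimensions 3 and 4. Modulo suitable linear systems of parameters they become $A_\alpha$ and $B_\alpha$.*

*Proof.* Substitute
$$a=\alpha X_1+X_2,\quad a'=\alpha X_1-X_2,\quad b=X_1+X_2,\quad b'=X_1-X_2,$$
$$x=x'=X_3,\qquad y=y'=X_4,\qquad z=w=X_5.$$
As $\alpha^2\ne1$, the ideal $(aa',bb')$ becomes $(X_1^2,X_2^2)$. So $A_\alpha$ and $B_\alpha$ are the quotients of $W_1$ and $W_2$ by three and four linear forms, respectively.

For $W_1$, take a monomial order in which the binomials have leading terms $a'z$ and $b'w$. Pairs with coprime leading terms and pairs of monomials need no checking. The remaining S-polynomials are $ax^2,yx^2,wx^2,by^2,xy^2,zy^2$, and each is divisible by a listed monomial. So the generators form a Gröbner basis. The initial ideal is squarefree, so $W_1$ is reduced.

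The associated simplicial complex has twelve facets, each with three vertices. There are two for each of the possible intersections
$$\{x\},\ \{y\},\ \{z\},\ \{w\},\ \{x,z\},\ \{y,w\}$$
with $\{x,y,z,w\}$. Thus $W_1$ has dimension 3 and multiplicity 12.

The Stanley–Reisner ring $W_2$ has eight facets, each with four vertices. They are indexed by the independent sets of the path $a-x-y-b$. So $W_2$ is reduced, of dimension 4 and multiplicity 8.

In both cases the multiplicity equals the length modulo a linear system of parameters. Hence both rings are CM.

Let $\mathfrak r$ be a prime of $W_1$ of height at most 1. If $z\notin\mathfrak r$, then $(W_1)_{\mathfrak r}$ is a localization of the complete intersection $k[z^{\pm1},a,x,b,b']/(ax,bb')$. The case $w\notin\mathfrak r$ is symmetric.

Otherwise $x,y,z,w\in\mathfrak r$. Since $\dim W_1/\mathfrak r\ge2$, one of $a,a'$ and one of $b,b'$ lie outside $\mathfrak r$. Inverting $a$, $a'$, $b$ or $b'$ eliminates the pair $(a',x)$, $(a,z)$, $(b',y)$ or $(b,w)$, respectively. So four variables are eliminated from a presentation of codimension 5, and $(W_1)_{\mathfrak r}$ is a hypersurface.

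A prime of $W_2$ of height at most 1 omits variables from at least three of the four pairs $\{a,a'\},\{b,b'\},\{x,x'\},\{y,y'\}$. Their partners vanish locally. This lowers the codimension from 4 to at most 1, giving a hypersurface again. ∎

**Constructing the examples.** Let $(W,\mathfrak m)$ be $W_1$ or $W_2$ localized at the irrelevant ideal. Let $y_1,\dots,y_n$ be the system of parameters from Lemma 6.1. Apply Lemma 2.2 to $y_1,\dots,y_{n-2}$, with $\mathfrak h=\mathfrak m\cdot(y_1,\dots,y_n)$ and $e=2$.

This gives a two-dimensional reduced CM local ring $A$ satisfying $(CI_1)$. It is Gorenstein of codimension 5 in the first case, and has codimension 4 in the second. By Nakayama's lemma, $A/(y_{n-1},y_n)$ is $A_\alpha(U)$ or $B_\alpha(U)$.

Theorem 1(2) now gives rings $R$ with (TV) and the ring-theoretic properties in Theorem 2. For each of them, $R_{\mathfrak p}$ modulo a regular sequence is $A_\alpha(T)$ or $B_\alpha(T)$.

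**Failure of (AC).** Failure of (AC) ascends along flat local maps, by base change. It also passes from $Q/(f)$ to $Q$ when $f$ is a regular element. Indeed, for $Q/(f)$-modules $M,N$ there is an exact sequence
$$\operatorname{Ext}^i_{Q/(f)}(M,N)\to\operatorname{Ext}^i_Q(M,N)\to\operatorname{Ext}^{i-1}_{Q/(f)}(M,N)\to\operatorname{Ext}^{i+1}_{Q/(f)}(M,N).$$
So if the last nonzero Ext over $Q/(f)$ has degree $s$, the last nonzero Ext over $Q$ has degree $s+1$. Hence $R_{\mathfrak p}$ fails (AC).

The completion $\widehat R$ is normal because $R$ is excellent, and it satisfies (TV) by Corollary 4.2. Its localization at a prime over $\mathfrak p$ is flat and local over $R_{\mathfrak p}$, so it fails (AC). ∎

## 7. Proof of Theorem 3

We use three known facts.

1. If $C$ is semidualizing over a CM local ring with canonical module $\omega$, then $\operatorname{Hom}(C,\omega)$ is semidualizing and $C\otimes\operatorname{Hom}(C,\omega)\cong\omega$. Counting generators shows that a ring of prime type has only the two semidualizing modules $R$ and $\omega$ (compare [NSTV, Remark 4.2]).
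2. Base change along a local map of finite flat dimension preserves semidualizing modules and is injective on their isomorphism classes [FS].
3. Over any field, $\Lambda=(k[x,y]/(x,y)^2)^{\otimes n}$ has exactly $2^n$ semidualizing modules [SW, Corollary 4.11]. They are the tensor products of free rank-one and canonical modules of the factors.

**A normal ring of prime type.** Let $D$ be defined by the $2\times2$ minors of a generic $2\times3$ matrix over $k$. Its canonical module is generated in degree 3 and has Hilbert series $z^3(2+z)/(1-z)^4$. Modulo a linear system of parameters, $D$ becomes $k[x,y]/(x,y)^2$.

For an odd positive integer $l$, put
$$E=D^{\otimes n}[s_1,\dots,s_n,t_1,\dots,t_l],\qquad \deg s_i=1,\quad \deg t_j=n.$$
Let $V=E^{(2n)}$ be the Veronese subring. Both $E$ and $V$ are normal affine semigroup rings, hence CM.

The module $\omega_E$ is generated in degree $n(l+4)$ and has Hilbert series
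$$\frac{z^{n(l+4)}(2+z)^n}{(1-z)^{5n}(1-z^n)^l}.$$
Local cohomology commutes with taking Veronese submodules, so $\omega_V=(\omega_E)^{(2n)}$ [GW, §3.1]. As $l$ is odd, its lowest component is $(\omega_E)_{n(l+5)}$.

This component generates $\omega_V$ over $V$. Indeed, a monomial of degree at least $n$ in elements of degrees 1 and $n$ has a factor of degree exactly $n$. Hence the type of $V$ at its irrelevant ideal is
$$\beta+2^nl,$$
where $\beta$ is the coefficient of $z^n$ in $(2+z)^n/(1-z)^{5n}$. Reducing modulo 2 shows that $\beta$ is odd. By Dirichlet's theorem for the modulus $2^{n+1}$, we can choose an odd $l$ for which $\beta+2^nl$ is prime.

**The localization.** Put $u=s_1^{2n}$. Dividing the other generators of $E$ by suitable powers of $s_1$ gives
$$V[u^{-1}]\cong D^{\otimes n}[s_2,\dots,s_n,t_1,\dots,t_l][u^{\pm1}].$$
Let $W$ be $V$ localized at its irrelevant ideal. Let $\mathfrak P\subset W$ be the prime induced by the ideal of all generators of $E$ other than $s_1$. Then $W/\mathfrak P=k[u]_{(u)}$. Moreover, $W_{\mathfrak P}$ is the localization of
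$$k(u)\otimes_kD^{\otimes n}[s_2,\dots,s_n,t_1,\dots,t_l]$$
at its irrelevant ideal.

Choose $y_1,\dots,y_q\in\mathfrak P$ forming a system of parameters of $W_{\mathfrak P}$ with quotient $k(u)\otimes_k\Lambda$. Put $\mathfrak h=\mathfrak P\cdot((y)W_{\mathfrak P}\cap W)$, an ideal of height $q$.

Apply Lemma 2.2 to $y_1,\dots,y_{q-2}$ with $e=2$. The ring $R=W(U)/(y_1^*,\dots,y_{q-2}^*)$ is a three-dimensional CM normal domain of prime type. By fact 1, it has exactly two semidualizing modules.

For $\mathfrak p=\mathfrak PR$, Nakayama's lemma gives local maps of finite flat dimension
$$W_{\mathfrak P}\longrightarrow R_{\mathfrak p}\longrightarrow R_{\mathfrak p}/(y_{q-1},y_q)\cong k(u,U)\otimes_k\Lambda.$$
By the Künneth formula, the modules $C_1\otimes_k\dots\otimes_kC_n$ with $C_i\in\{D,\omega_D\}$ induce $2^n$ semidualizing modules over $W_{\mathfrak P}$. Their images over the last ring are its $2^n$ distinct semidualizing modules. By facts 2 and 3, $R_{\mathfrak p}$ has exactly $2^n$. ∎
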